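\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\gag}{g_{a\gamma\gamma}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\GeV}{\mathrm{GeV}}
\newcommand{\fu}{\mathrm{cm^{-2}\,s^{-1}\,sr^{-1}}}

\begin{document}

\title{Probing the Cosmic Axion Background without Filaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dark matter decays to axions were recently constrained through axion-photon conversion in cosmological filaments, whose magnetic fields are poorly known. We show that the turbulent field within one kiloparsec of the Sun gives stronger limits on heavier axions. For a class of turbulence models normalized to pulsar data, we prove a lower bound on the conversion probability that includes absorption and holds to all orders in vacuum birefringence. It implies a gamma ray line with a minimum intensity in every direction. For TeV dark matter, the limit on the axion-photon coupling improves on that from 250~nG filaments above an axion mass of $2\times10^{-7}$~eV, by up to a factor of 7. For 10~GeV dark matter, it improves on that from 1~nG filaments above about $10^{-9}$~eV, by up to a factor of 1400. Air shower data extend the method to dark matter masses of $10^{10}$~GeV, where it excludes parts of both the KSVZ and DFSZ lines for lifetimes up to $8\times10^{21}$ and $10^{21}$~sec, respectively. For still heavier dark matter, decays through an off-shell axion give a limit that requires no magnetic field.
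\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Dark matter that decays only to invisible radiation is hard to constrain. Cosmology requires a lifetime above roughly $10^{19}$~sec~\cite{Poulin}, about ten orders of magnitude below the limits on visible channels. If the decay products are axions, they form a cosmic axion background (CaB)~\cite{Dror}, and magnetic fields turn a small part of it into photons.

Baldwin, Krnjaic and Rocha (BKR)~\cite{BKR} used this effect to bound the axion-photon coupling for GeV--TeV dark matter, building on a related study of gravitons~\cite{Dunsky}. They considered conversion in cosmological filaments and compared the signal with the isotropic gamma ray background (IGRB). To our knowledge, theirs are the leading limits on this scenario. These limits scale inversely with the filament field, for which BKR take benchmarks of 1 and 250~nG. Only the larger value reaches the QCD axion band.

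In this paper, we replace the filaments with the nearby interstellar medium. Once the oscillation length is shorter than the coherence length of the field, the conversion probability is proportional to $B^2$ times the number of coherence lengths crossed. A Hubble length of 250~nG filaments gives about $10~\mu\mathrm{G}^2$ for this product, while one kiloparsec of interstellar turbulence gives about $300~\mu\mathrm{G}^2$. Photons made so close to us also escape absorption at all energies. We can therefore go far beyond TeV masses without modeling cascades.

Galactic conversion of axions from dark matter has been proposed before, to explain the tentative 130~GeV~\cite{Yamanaka} and 3.5~keV~\cite{Cicoli} lines, and a graviton analogue was studied in Ref.~\cite{Ramazanov}. Carenza \emph{et al.}~\cite{Carenza} computed conversion in the turbulent Galactic field for long oscillation lengths, and Ref.~\cite{Marsh} related the probability to the magnetic power spectrum. Those treatments omit vacuum birefringence, which suppresses conversion at ultra-high energies~\cite{Gorbunov} and makes the amplitude nonlinear in the field. Our new results are a bound on the probability that survives this nonlinearity, the CaB limits that follow, and a limit from the decay $\chi\to a\gamma\gamma$.

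Section~\ref{sec:conv} gives the bound on the conversion probability, and Sec.~\ref{sec:flux} turns it into a minimum photon flux. Section~\ref{sec:results} contains the limits and the comparison with filaments. We conclude in Sec.~\ref{sec:conc}. The longer derivations are in the appendices.

\section{Axion-Photon Conversions in the Interstellar Medium}\label{sec:conv}

\subsection{QCD Axions and Axion-Like Particles}

We keep the particle physics assumptions of BKR. The dark matter $\chi$ has mass $m_\chi$ and decays through $\chi\to aa$ with lifetime $\tau_\chi\equiv\tau_{19}\times10^{19}$~sec. The axion has mass $m_a\ll m_\chi$ and interaction $\frac14\gag aF_{\mu\nu}\tilde F^{\mu\nu}$. For an axion-like particle, $\gag$ is a free parameter. For the QCD axion,
\begin{equation}\label{eq:qcd}
|\gag|=C\,m_a/\GeV^2,
\end{equation}
with $C=0.39$ in the KSVZ model and $C=0.151$ in the DFSZ model.

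\subsection{Mixing with Birefringence and Absorption}

Consider an axion of energy $E$ moving toward an observer at $s=L$. Let $\bB(s)$ be the two-component transverse field, and $\bA(s)$ the photon amplitude relative to that of the axion. To first order in $\gag$~\cite{RS},
\begin{align}
\frac{d\bA}{ds}&=\Big(iM-\frac{\Gamma}{2}\Big)\bA+\frac{i\gag}{2}\bB,\label{eq:eom}\\
M&=\Delta_0+\beta\left(4|\bB|^2+3\bB\bB^{T}\right),
\end{align}
where $\Delta_0=m_a^2/2E$, $\beta=\alpha E/(90\pi B_c^2)$ and $B_c=m_e^2/e$. The conversion probability is $|\bA(L)|^2$. First order suffices, since the probabilities at our limits are at most about $10^{-9}\tau_{19}$. The field is an eigenvector of $M$:
\begin{equation}\label{eq:eig}
M\bB=\Delta(\bB)\,\bB,\qquad \Delta(\bB)=\Delta_0+7\beta|\bB|^2 .
\end{equation}

The rate $\Gamma$ describes pair production on background light. It peaks near 2~PeV, and $\Gamma\lesssim(7~\mathrm{kpc})^{-1}$ at all energies~\cite{Esmaili}. Refraction by the CMB~\cite{Dobrynina} and by the plasma shifts $\Delta_0$ by less than about $0.2~\mathrm{kpc}^{-1}$ for $E\geq1$~GeV. We allow for this shift below.

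\subsection{Interstellar Turbulence}

We model the random field on $0\leq s\leq L$ as a stationary process with a Gaussian one-point distribution and
\begin{equation}\label{eq:corr}
\langle B_i(s)B_j(s')\rangle=\tfrac12B_T^2\,\delta_{ij}\,e^{-|s-s'|/\ell}.
\end{equation}
Our result holds for the class of Markov processes defined in Appendix~\ref{app:bound}. The class includes a continuous Gaussian field, so sharp domain edges are not needed. It also includes independent domains with exponentially distributed lengths. Equation~(\ref{eq:corr}) corresponds to a $k^{-2}$ spectrum at large $k$. Observations favor the Kolmogorov slope $k^{-5/3}$~\cite{Minter}, which falls more slowly.

In Appendix~\ref{app:bound} we prove that the mean conversion probability obeys
\begin{equation}\label{eq:bound}
P_{a\to\gamma}\geq\frac{\frac12\gag^2B_T^2\,\ell L^2}
{2\ell+L_\Gamma\big[(1+\Gamma\ell/2)^2+\ell^2\,\overline{\Delta^2}\,\big]},
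\end{equation}
where
\begin{equation}
L_\Gamma=\frac{e^{\Gamma L}-1}{\Gamma},\qquad
\overline{\Delta^2}=\frac{\langle|\bB|^2\Delta(\bB)^2\rangle}{B_T^2}.
\end{equation}
The proof makes no expansion in $\beta$ or $m_a$. For $\beta=\Gamma=0$ the bound is saturated as $L/\ell\to\infty$.

For a Gaussian distribution, $\langle|\bB|^4\rangle=2B_T^4$ and $\langle|\bB|^6\rangle=6B_T^6$. At $E=m_\chi/2$ this gives
\begin{equation}\label{eq:W}
W\equiv1+\ell^2\,\overline{\Delta^2}=1+\mu^2+4\mu\eta+6\eta^2,
\end{equation}
with $\mu=m_a^2/m_\ell^2$, $m_\ell^2=m_\chi/\ell$ and $\eta=7\beta B_T^2\ell$.

Pulsar rotation measures indicate a local random field of about $5~\mu$G in cells of about 50~pc~\cite{Rand,Ohno}. The correlation length is half the cell size~\cite{Carenza}. Synchrotron fits find that the random field extends a few kiloparsecs from the Galactic plane~\cite{JF}. We adopt
\begin{equation}\label{eq:fid}
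B_T^2=\tfrac23(4~\mu\mathrm{G})^2,\quad \ell=30~\mathrm{pc},\quad L=1~\mathrm{kpc}
\end{equation}
in every direction, and vary these choices in Sec.~\ref{sec:results}.

With these values $L_\Gamma\leq1.075L$ and $(1+\Gamma\ell/2)^2\leq1.005$. The CMB and plasma shifts change $W$ by at most $0.6\%$. The denominator of Eq.~(\ref{eq:bound}) is therefore below $WL/0.87$. Using $1~\mu\mathrm{G\,kpc}=3.05\times10^9$~GeV, we find
\begin{equation}\label{eq:P}
P_{a\to\gamma}\geq\frac{(\gag\times1.14\times10^{9}~\GeV)^2}{W},
\end{equation}
where the parameters in $W$ are
\begin{equation}
m_\ell=1.46\times10^{-8}~\mathrm{eV}\sqrt{\frac{m_\chi}{\GeV}},\quad
\eta=\frac{m_\chi}{4.3\times10^{8}~\GeV}.
\end{equation}
The bound is flat in $m_a$ for light axions and falls as $m_a^{-4}$ for heavy ones. Birefringence changes $W$ appreciably only for $m_\chi\gtrsim10^8$~GeV.

\section{Photon Flux}\label{sec:flux}

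We now bound the photon intensity from below in every direction. A bound of this kind can be compared with a limit on the isotropic flux whatever the sky coverage of the experiment.

\subsection{Axion Flux from the Galactic Halo}

Halo decays beyond the conversion region produce axions of energy $m_\chi/2$ with intensity
\begin{equation}
\Phi_a=\frac{2D}{4\pi m_\chi\tau_\chi},
\end{equation}
where $D$ is the dark matter column density at distances greater than $L$. We use an NFW profile with $r_s=20$~kpc, truncated at 200~kpc, and a density of $0.4~\GeV\,\mathrm{cm}^{-3}$ at $R_\odot=8.2$~kpc. This gives $\rho_sr_s=2.01\times10^{22}~\GeV\,\mathrm{cm}^{-2}$.

A point at distance $d$ from the Sun has Galactocentric radius at most $R_\odot+d$. Since the density decreases outward, the column is smallest toward the anticenter:
\begin{equation}
\begin{split}
D\geq D_0&=\rho_sr_s\int_{0.46}^{10}\frac{dy}{y(1+y)^2}\\
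&=9.37\times10^{21}~\GeV\,\mathrm{cm}^{-2}.
\end{split}
\end{equation}
We discard the extragalactic axions, which only add to the signal.

\subsection{Photon Flux from Axion-Photon Conversions}

Conversion conserves energy, so the photons form a line at $m_\chi/2$. Its mean intensity in any direction satisfies
\begin{equation}\label{eq:line}
\Phi_\gamma\geq\frac{149}{\tau_{19}}\left(\frac{\GeV}{m_\chi}\right)P_{a\to\gamma}~\fu .
\end{equation}
The conversion region holds about $10^4$ cells of size $2\ell$. We therefore identify the average over a wide field of view with the ensemble mean.

\subsection{Photon Flux from Off-Shell Axions}

BKR note that the loop decay $\chi\to\gamma\gamma$ is negligible, with a branching fraction of order $(\gag m_\chi)^4$. There is also a tree-level decay, $\chi\to aa^*\to a\gamma\gamma$, which is of lower order. The idea of bounding an invisible channel by its unavoidable visible companion is familiar from neutrino final states~\cite{KS}.

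Suppose that $\chi$ has spin zero and that the photon coupling is generated by states heavier than $\chi$. Appendix~\ref{app:three} then shows that, at tree level,
\begin{equation}\label{eq:Br}
\mathrm{Br}(\chi\to a\gamma\gamma)\geq\frac{\gag^2m_\chi^2}{192\pi^2},
\end{equation}
for any values of the dimension-six contact terms. Each such decay yields a photon with energy between $m_\chi/4$ and $m_\chi/2$. The halo is transparent to these photons for $m_\chi\geq10^{10}$~GeV, so
\begin{equation}\label{eq:threeflux}
\Phi_\gamma(E\geq m_\chi/4)\geq\frac{D_0}{4\pi m_\chi\tau_\chi}\,\frac{\gag^2m_\chi^2}{192\pi^2}.
\end{equation}

\section{Results}\label{sec:results}

\begin{table*}[t]
\begin{ruledtabular}
\begin{tabular}{clcccc}
$m_\chi$ [GeV]&Data&$\Phi_{\max}$ [$\fu$]&$g_0$ [$\GeV^{-1}$]&$m_\ell$ [eV]&$\eta$\\
\colrule
$10$&Fermi-LAT, 4.5--6.4 GeV~\cite{IGRB}&$2\times10^{-8}$&$3.2\times10^{-14}$&$4.6\times10^{-8}$&$2\times10^{-8}$\\
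$10^3$&Fermi-LAT, 410--580 GeV~\cite{IGRB}&$2\times10^{-11}$&$1.0\times10^{-14}$&$4.6\times10^{-7}$&$2\times10^{-6}$\\
$1.5\times10^7$&KASCADE, $>3.7$ PeV~\cite{KASCADE}&$1.73\times10^{-16}$&$3.7\times10^{-15}$&$5.7\times10^{-5}$&$0.035$\\
$10^8$&KASCADE, $>18.6$ PeV~\cite{KASCADE}&$4.47\times10^{-17}$&$4.8\times10^{-15}$&$1.5\times10^{-4}$&$0.23$\\
$10^9$&Auger, $>0.2$ EeV~\cite{AugerLow}&$8.6\times10^{-18}$&$6.7\times10^{-15}$&$4.6\times10^{-4}$&$2.3$\\
$10^{10}$&Auger, $>2$ EeV~\cite{AugerHyb}&$3.6\times10^{-20}$&$1.4\times10^{-15}$&$1.5\times10^{-3}$&$23$
\end{tabular}
\end{ruledtabular}
\caption{\label{tab:lim}Inputs and coefficients for Eq.~(\ref{eq:main}). The Fermi-LAT entries are rounded values about two standard deviations above the measured IGRB. The KASCADE and Auger entries are published upper limits at 90\% and 95\% confidence, respectively.}
\end{table*}

We require the line intensity to lie below the largest value $\Phi_{\max}$ allowed by the data. Like BKR, we subtract no astrophysical component from the IGRB. Equations~(\ref{eq:P}) and (\ref{eq:line}) then give our main result,
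\begin{equation}\label{eq:main}
|\gag|<g_0\sqrt{\tau_{19}\,(1+\mu^2+4\mu\eta+6\eta^2)},
\end{equation}
where
\begin{equation}
g_0=\frac{7.2\times10^{-11}}{\GeV}\left(\frac{m_\chi\Phi_{\max}}{\GeV\,\fu}\right)^{1/2}.
\end{equation}
Table~\ref{tab:lim} lists six benchmark masses. For Fermi-LAT we use the energy bin that contains the line and neglect leakage out of it. Air shower limits refer to the integral flux above a threshold $E_{\rm th}$. We apply them only to photons above $2E_{\rm th}$, the median of an $E^{-2}$ spectrum, and assume that the exposure there is at least its spectrum-averaged value.

\subsection{Comparison with Filaments}

For $m_a\gg m_\ell$, both our limit and the filament limit take the form
\begin{equation}\label{eq:tail}
|\gag|<g_1\sqrt{\tau_{19}}\,(m_a/\mu\mathrm{eV})^2 .
\end{equation}
In Appendix~\ref{app:fil} we extract $g_1$ from the flux formula of BKR, using the same IGRB data and allowing filaments out to $z=9$. Table~\ref{tab:comp} compares the two at equal $m_\chi$ and $\tau_\chi$. The interstellar limit is stronger than their optimistic benchmark by a factor of 7, and than their conservative benchmark by a factor of 1400. At fixed coupling, these are factors of 50 and $2\times10^6$ in lifetime.

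The gain begins at the mass $m_\times$ where the filament limit crosses Eq.~(\ref{eq:main}). Below $m_\times$ we do not improve on BKR, provided that filaments carry the fields they assume. In that region Eq.~(\ref{eq:main}) is a weaker limit that does not depend on those fields.

\begin{table}[b]
\begin{ruledtabular}
\begin{tabular}{lcc}
$m_\chi$&$10^3$ GeV&10 GeV\\
Filament field $B_0$&250 nG&1 nG\\
\colrule
$g_1$, filaments&$3.4\times10^{-13}$&$2.1\times10^{-8}$\\
$g_1$, this work&$4.8\times10^{-14}$&$1.5\times10^{-11}$\\
Ratio&7&1400\\
$m_\times$ [eV]&$1.7\times10^{-7}$&$1.2\times10^{-9}$
\end{tabular}
\end{ruledtabular}
\caption{\label{tab:comp}Comparison at the two benchmarks of Ref.~\cite{BKR}, with $g_1$ in $\GeV^{-1}$.}
\end{table}

\subsection{The QCD Axion}

Define $r=Cm_\ell/(g_0\,\GeV^2)$. By Eqs.~(\ref{eq:qcd}) and (\ref{eq:main}), a QCD axion is excluded when
\begin{equation}\label{eq:quad}
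\mu^2-\left(r^2/\tau_{19}-4\eta\right)\mu+1+6\eta^2<0 .
\end{equation}
This holds on a nonempty interval of masses whenever
\begin{equation}
\tau_\chi<\tau_{\max}=\frac{r^2\times10^{19}~\mathrm{sec}}{4\eta+2\sqrt{1+6\eta^2}} .
\end{equation}
Table~\ref{tab:qcd} gives the results. Both model lines are reached at all four air shower benchmarks. At $m_\chi=10^8$~GeV and $\tau_{19}=1$, the excluded KSVZ masses run from $14~\mu$eV to 1.7~meV, well below the reach of stellar cooling bounds. At $m_\chi=10^{10}$~GeV, the KSVZ exclusion persists to lifetimes about 800 times the cosmological limit.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lccc}
Model&$m_\chi$ [GeV]&Excluded $m_a$ [meV]&$\tau_{\max}$ [sec]\\
\colrule
KSVZ&$1.5\times10^7$&0.0094--0.34&$1.7\times10^{20}$\\
&$10^8$&0.014--1.7&$4.3\times10^{20}$\\
&$10^9$&0.10--12&$3.5\times10^{20}$\\
&$10^{10}$&0.20--600&$8\times10^{21}$\\
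\colrule
DFSZ&$1.5\times10^7$&0.025--0.13&$2.5\times10^{19}$\\
&$10^8$&0.038--0.65&$6.5\times10^{19}$\\
&$10^9$&0.27--4.6&$5.2\times10^{19}$\\
&$10^{10}$&0.51--230&$1.3\times10^{21}$
\end{tabular}
\end{ruledtabular}
\caption{\label{tab:qcd}QCD axion masses excluded by Eq.~(\ref{eq:quad}) at $\tau_\chi=10^{19}$~sec, and the longest lifetime for which some mass is excluded.}
\end{table}

\subsection{Dependence on the Galactic Field}

The coefficient $g_1$ scales as $(\ell/B_T^2L)^{1/2}$, and $g_0$ scales as $(B_T^2\ell L)^{-1/2}$. As a test, consider the much weaker turbulence used in Ref.~\cite{Carenza}, with $1~\mu$G per component and $\ell=10$~pc. Then $g_0$ grows by a factor of 4, but $g_1$ grows by only 1.3. The ratios in Table~\ref{tab:comp} become 5 and 1000, and both QCD lines are still reached at the benchmarks with $m_\chi\geq10^8$~GeV.

We have left out the regular Galactic field. For the masses in Table~\ref{tab:comp}, birefringence is negligible and $\bA$ is linear in $\bB$. The cross term between the regular and random amplitudes then averages to zero, so the regular field can only increase the signal. This argument fails when birefringence matters. Appendix~\ref{app:reg} treats that case for a uniform field of the measured strength, and finds that the limit on $|\gag|$ weakens by at most a factor of about 1.6.

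\subsection{Limits without a Magnetic Field}

Equation~(\ref{eq:threeflux}) gives a limit that is independent of $m_a$. The Auger bounds above 1, 10 and 20~EeV are $4.0\times10^{-2}$, $2.1\times10^{-3}$ and $3.1\times10^{-4}~\mathrm{km^{-2}\,sr^{-1}\,yr^{-1}}$~\cite{AugerHyb,AugerSD}. They imply, respectively,
\begin{equation}\label{eq:threelim}
\frac{|\gag|\,\GeV}{\sqrt{\tau_{19}}}<
\begin{cases}
1.8\times10^{-14},&m_\chi=10^{10}~\GeV,\\
1.3\times10^{-15},&m_\chi=10^{11}~\GeV,\\
3.5\times10^{-16},&m_\chi=2\times10^{11}~\GeV.
\end{cases}
\end{equation}
These are tree-level limits that omit electroweak showering. They require the coupling to remain pointlike up to the scale $m_\chi$. For anomaly coefficients and Yukawa couplings of order one, this means $|\gag|m_\chi\lesssim10^{-3}$. The limits lie near $|\gag|m_\chi=10^{-4}\sqrt{\tau_{19}}$, inside that range for $\tau_{19}\lesssim30$--$200$.

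\section{Conclusion}\label{sec:conc}

We have shown that interstellar turbulence near the Sun turns the Galactic part of the CaB into a gamma ray line with a calculable minimum intensity. For the dark matter masses studied by BKR, the line gives stronger limits at all axion masses above $m_\times$, by up to three orders of magnitude in the coupling. The method extends seven decades higher in $m_\chi$, and there it excludes parts of the KSVZ and DFSZ lines with no assumption about extragalactic fields.

These limits are conditional on the decay $\chi\to aa$ and on a statistical model of the local field. They use only the smallest halo column on the sky and the nearest kiloparsec of the Galaxy. A dedicated line search with a full Galactic field model should strengthen them, particularly for light axions.

\appendix

\section{Lower Bound on the Conversion Probability}\label{app:bound}

Write $g=\gag$. For functions of $\bB$ with values in $\mathbb{C}^2$, define $(u,v)=\langle u^\dagger v\rangle$ and $\|u\|^2=(u,u)$, where the average is over the one-point distribution. We assume that $\bB(s)$ is a stationary, reversible Markov process. Its generator $-S$ is then self-adjoint and annihilates constants. We further assume
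\begin{equation}\label{eq:gap}
(v,Sv)\geq\frac{\|v-\langle v\rangle\|^2}{\ell},\qquad
S\bB=\frac{\bB-\langle\bB\rangle}{\ell}.
\end{equation}
Both examples in the text satisfy these conditions. For independent domains, $Sv=(v-\langle v\rangle)/\ell$. For the continuous Gaussian (Ornstein--Uhlenbeck) field, the Hermite polynomials of degree $n$ are eigenfunctions of $S$ with eigenvalue $n/\ell$. We allow an arbitrary incoming amplitude $\bA(0)$ that is independent of the field inside the region.

The proof combines the stochastic Liouville equation~\cite{Kubo} with a test function estimate of the kind used for Markov processes in Ref.~\cite{KLO}. Let $\phi(s,\bB)$ be the mean of $\bA(s)$ conditioned on $\bB(s)=\bB$. By Eq.~(\ref{eq:eom}) and reversibility,
\begin{equation}\label{eq:sle}
\partial_s\phi=-K\phi+\frac{ig}{2}\bB,\qquad K=S+\frac{\Gamma}{2}-iM .
\end{equation}

We first bound $P(s)=\langle|\bA(s)|^2\rangle$ in terms of $\phi$. Set $Q=(\phi,S\phi)$. Since $M$ is Hermitian, it drops out of both
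\begin{align}
\partial_sP&=-\Gamma P+g\,\mathrm{Re}(\phi,i\bB),\\
\partial_s\|\phi\|^2&=-\Gamma\|\phi\|^2+g\,\mathrm{Re}(\phi,i\bB)-2Q .
\end{align}
Subtracting, integrating and using $P(0)\geq\|\phi(0)\|^2$ gives
\begin{equation}\label{eq:pos}
P(L)\geq\|\phi(L)\|^2+2\int_0^Lds\,e^{-\Gamma(L-s)}Q(s).
\end{equation}

Next, let $u(\bB)$ be any function with $\langle K^\dagger u\rangle=0$ and $(u,\phi(0))=0$. Projecting Eq.~(\ref{eq:sle}) onto $u$ and integrating gives
\begin{equation}
\frac{igL}{2}(u,\bB)=(u,\phi(L))+\int_0^Lds\,(K^\dagger u,\phi).
\end{equation}
Because $K^\dagger u$ has zero mean, we may replace $\phi$ by $\phi-\langle\phi\rangle$ in the integrand. By Eq.~(\ref{eq:gap}), its modulus is then at most $\|K^\dagger u\|\sqrt{\ell Q}$. We split
\begin{equation}
\sqrt{\ell Q}=\sqrt{\tfrac{\ell}{2}e^{\Gamma(L-s)}}\;\sqrt{2e^{-\Gamma(L-s)}Q}
\end{equation}
and apply the Cauchy--Schwarz inequality to the boundary term and the integral together. With Eq.~(\ref{eq:pos}), the result is
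\begin{equation}\label{eq:var}
P(L)\geq\frac{g^2L^2}{4}\,
\frac{|(u,\bB)|^2}{\|u\|^2+\frac12\ell L_\Gamma\|K^\dagger u\|^2}.
\end{equation}

Finally, for a zero-mean field choose $u=\bB$. Since $\phi(0)$ is constant, $(u,\phi(0))=0$. Equations~(\ref{eq:eig}) and (\ref{eq:gap}) give
\begin{equation}
K^\dagger\bB=\left[\frac1\ell+\frac\Gamma2+i\Delta(\bB)\right]\bB .
\end{equation}
This is odd in $\bB$, so its mean vanishes. Its squared norm is $B_T^2[(1/\ell+\Gamma/2)^2+\overline{\Delta^2}\,]$, and $(u,\bB)=\|u\|^2=B_T^2$. Substitution into Eq.~(\ref{eq:var}) proves Eq.~(\ref{eq:bound}).

For $\beta=\Gamma=0$ and $\bA(0)=0$, Eq.~(\ref{eq:eom}) can be integrated directly. As $L/\ell\to\infty$,
\begin{equation}
P\simeq\frac{g^2B_T^2L}{4}\int_{-\infty}^{\infty}ds\,e^{i\Delta_0s-|s|/\ell}
=\frac{g^2B_T^2\ell L}{2(1+\ell^2\Delta_0^2)},
\end{equation}
which equals the limit of the bound.

\section{Including a Regular Field}\label{app:reg}

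Let $\bB=\bar\bB+\delta\bB$, where $\bar\bB$ is uniform and $\delta\bB$ has variance $\sigma^2=B_T^2/2$ per component. The local regular field is $1.6~\mu$G~\cite{Rand}, so $b\equiv|\bar\bB|^2/\sigma^2\leq0.48$. In this appendix we take $\Gamma=0$, $\bA(0)=0$ and $\Delta_0\geq0$.

Gaussian averaging gives
\begin{align}
\langle M\delta\bB\rangle&=17\beta\sigma^2\bar\bB,\\
\langle M\rangle\bar\bB&=[\Delta_0+\beta\sigma^2(11+7b)]\bar\bB .
\end{align}
The test function $u=\delta\bB-t\bar\bB$ has $K^\dagger u=\delta\bB/\ell+iMu$. This has zero mean if
\begin{equation}
t=\frac{17\beta\sigma^2}{\Delta_0+\beta\sigma^2(11+7b)}\leq\frac{17}{11+7b}.
\end{equation}
It follows that $0\leq t\leq1.55$, $tb\leq0.57$ and $t^2b\leq0.68$. The numerator of Eq.~(\ref{eq:var}) then contains
\begin{equation}
(u,\bB)=\sigma^2(2-tb)\geq0.715\,B_T^2 .
\end{equation}

The matrix $M$ is positive with largest eigenvalue $\Delta(\bB)$, so $\|K^\dagger u\|^2\leq B_T^2/\ell^2+\langle\Delta(\bB)^2|u|^2\rangle$. The moments needed are
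\begin{align}
\langle|u|^2\rangle/\sigma^2&=2+t^2b,\\
\langle|\bB|^2|u|^2\rangle/\sigma^4&=8+2b(1-t)^2+b^2t^2,\\
\langle|\bB|^4|u|^2\rangle/\sigma^6&=48+8b(2-t)^2\nonumber\\
&\quad+2b^2(1-2t)^2+b^3t^2 .
\end{align}
The first is at most 2.68. The other two increase with $b$ and are convex in $t$, so it suffices to evaluate them at $b=0.48$ with $t=0$ and $t=1.55$. Their maxima are below 9.0 and 64. Each moment is thus at most 1.34 times its value at $b=0$.

Equation~(\ref{eq:bound}) therefore holds with an extra factor of $0.715^2/1.34=0.38$, for all $m_a$ and $E$. In the worst case this multiplies $\tau_{\max}$ by 0.38 and the limit on $|\gag|$ by 1.62.

\section{Photon Production from Off-Shell Axions}\label{app:three}

Let $\mathcal M_0$ be the on-shell amplitude for $\chi\to aa$, so that $\Gamma_{aa}=|\mathcal M_0|^2/(32\pi m_\chi)$. In $\chi\to a\gamma\gamma$, let $q^2=xm_\chi^2$ be the squared mass of the photon pair. We neglect $m_a$ and omit the on-shell pole, which belongs to $\chi\to aa$.

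The $a^*\gamma\gamma$ vertex has modulus $|\gag|q^2/2$ for equal photon helicities, and the propagator cancels the factor $q^2$. Hence
\begin{equation}
|\mathcal M_{\pm\pm}|=\tfrac12|\gag\mathcal M_0|\,|1+c_\pm x| .
\end{equation}
Factorization fixes the value at $x=0$. The complex constants $c_\pm$ collect the off-shell dependence of a $\chi aa$ vertex with up to two derivatives, and the contact operators $\chi aF\tilde F$ and $\chi aFF$. For example, $\chi a^2$ gives $c_\pm=0$ and $\chi(\partial a)^2$ gives $c_\pm=-1$.

Including a factor $1/2$ for identical photons, the rate is
\begin{equation}
d\Gamma_{a\gamma\gamma}=\frac{1}{2m_\chi}\,\frac{dq^2}{2\pi}\,\frac{1-x}{8\pi}\,\frac{1}{16\pi}\sum_\pm|\mathcal M_{\pm\pm}|^2 .
\end{equation}
Dividing by $\Gamma_{aa}$ gives
\begin{equation}
\frac{\Gamma_{a\gamma\gamma}}{\Gamma_{aa}}=\frac{\gag^2m_\chi^2}{64\pi^2}\sum_\pm\int_0^1dx\,(1-x)|1+c_\pm x|^2 .
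\end{equation}
Each integral equals $\frac16+\frac1{12}|c_\pm+2|^2\geq\frac16$, which proves Eq.~(\ref{eq:Br}). The two photon energies sum to $m_\chi(1+x)/2$, so the larger is at least $m_\chi/4$.

Equation~(\ref{eq:threelim}) should not be combined with Eq.~(\ref{eq:qcd}). The KSVZ and DFSZ photon couplings arise from light states and are not pointlike at $q^2\sim m_\chi^2$. Table~\ref{tab:qcd} is unaffected, because conversion involves only the low-energy coupling.

\section{The Filament Limit at Large Axion Mass}\label{app:fil}

When the oscillation length is much shorter than a filament, BKR find a probability $\gag^2B^2l_{\rm osc}^2/8$ per crossing. Here $B=B_0(1+z)^2$, and $l_{\rm osc}\leq4E(1+z)/m_a^2$ for $m_a$ well above the plasma mass. Let $E_0=m_\chi/2$ and $1+z_m=E_0/E$. Their flux, expressed per steradian, satisfies
\begin{equation}
\begin{split}
\frac{d\Phi_\gamma}{dE}\leq{}&\frac{\Omega_\chi\rho_c}{4\pi\tau_\chi E_0E\,H(z_m)}\,
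\frac{f_{\rm vol}}{r_0}\,\frac{\gag^2B_0^2E^2}{m_a^4}\\
&\times\int_0^{z_m}dz\,\frac{(1+z)^6}{H(z)} .
\end{split}
\end{equation}
We use $H(z)\geq H_0\sqrt{\Omega_m}(1+z)^{3/2}$ and neglect absorption. Both steps favor the filament limit. With $\theta=\gag B_0E_0/m_a^2$,
\begin{equation}
\frac{d\Phi_\gamma}{dE}\leq\frac{\Omega_\chi\rho_c}{4\pi\tau_\chi H_0}\,
\frac{2f_{\rm vol}}{11\,\Omega_mr_0H_0}\,\frac{\theta^2E_0}{E^3}.
\end{equation}
BKR take $\Omega_\chi=0.24$, $\Omega_m=0.31$, $H_0=68$~km/s/Mpc, $f_{\rm vol}=0.15$ and $r_0=2$~Mpc. The intensity in a Fermi-LAT bin $[E_1,\sqrt2E_1]$ is then at most
\begin{equation}
6.1\times10^3\,\frac{\theta^2}{\tau_{19}}\,\frac{E_0\,\GeV}{E_1^2}~\fu .
\end{equation}

The best limit comes from the bin with the smallest $E_1^2\Phi_{\max}$. If filaments exist only at $z\leq9$, the signal drops steeply below $E_0/10$, and the best bin is the first one above that energy.

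For $m_\chi=10^3$~GeV this bin has $E_1=51$~GeV and $\Phi_{\max}=8\times10^{-10}~\fu$~\cite{IGRB}, so an exclusion requires $|\theta|>8.3\times10^{-7}\sqrt{\tau_{19}}$. For $m_\chi=10$~GeV it has $E_1=0.57$~GeV and $\Phi_{\max}=4\times10^{-7}~\fu$, so an exclusion requires $|\theta|>2.05\times10^{-6}\sqrt{\tau_{19}}$. These values give the filament entries of Table~\ref{tab:comp}.

As a check, the first entry reaches the helioscope level of $6\times10^{-11}~\GeV^{-1}$ at $m_a=1.3\times10^{-5}$~eV, in line with the mass reach quoted by BKR. The comparison depends only weakly on the redshift cutoff. Extending the filaments to $z\simeq100$ would lower their $g_1$ by a factor of about 2.3.

\end{document}
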